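# Progressions in binary quadratic forms and norm forms: a short proof without Linnik's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsholtz and Frei bounded the length of an arithmetic progression represented by a binary quadratic form or a norm form. Their proofs rest on quantitative forms of Linnik's theorem and its Chebotarev analogue. We prove both of their bounds, with smaller exponents and effective constants, by estimating one contour integral in two ways. We use no zero-free region, zero-density estimate or zero repulsion, and not even the prime number theorem.

## 1. Introduction

Let $K$ be a number field of degree $n\ge2$. Let $N$ be its normal closure, and let $D\ge 3$ be the absolute value of the discriminant of $N$. Let $F$ be one of the following.

* An irreducible primitive integral binary quadratic form with splitting field $K$. Here $n=2$ and $N=K$.
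* A norm form $\operatorname{Nm}(x_1\omega_1+\dots+x_n\omega_n)/\operatorname{Nm}\mathfrak m$, where $\omega_1,\dots,\omega_n$ is a $\mathbb Q$-basis of $K$ and $\mathfrak m$ is the fractional ideal it generates.

**Theorem 1.** *Suppose that $F$ represents $\ell,\ell+g,\dots,\ell+(k-1)g$, where $\ell\in\mathbb Z$ and $g,k$ are positive integers. Then*

$$k\ll \sqrt D\,\log g+D\log D\qquad\text{if } n=2,\tag{a}$$

$$k\ll_{n,\varepsilon}D^{3/2+\varepsilon}\log 2g\qquad\text{for all } n\ge2,\ \varepsilon>0.\tag{b}$$

*The implied constants are effective.*

### Previous results

For a binary form of discriminant $d$, Dey and Thangadurai [DT] proved $k\ll\ell(g^2|d|)^{15.6}$. The two main theorems of Elsholtz and Frei [EF, Theorems 1.1 and 1.2] are

$$k\ll\sqrt D\log g+D^{7.999}\qquad\text{and}\qquad k\ll_n D^5\log g+D^{694},$$

for binary forms and norm forms respectively. Both follow from Theorem 1.

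After a short congruence argument, Elsholtz and Frei quote lower bounds for primes due to Maynard [Ma] and to Thorner and Zaman [TZ]. These carry the difficulty. They depend on zero-free regions, log-free zero-density estimates and the Deuring–Heilbronn phenomenon, all with numerical constants.

There are now other sources of primes.

* Granville [Gr] gives an elementary proof of Linnik's theorem, building on work of Pollack and of Matomäki, Merikoski and Teräväinen. Its exponent is $138$, so it does not give $7.999$. He also gives elementary Mertens-type bounds for split and inert primes, but differencing these loses more than $\sqrt D$.
* Preprints of 2026 establish zero-free half-planes [OAI, Li], and a proof of the Riemann hypothesis has been announced (see [RH]). Through the effective Chebotarev theorem of [FSW], such half-planes give stronger bounds than Theorem 1. They are much deeper than anything used here.
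* Closest in spirit is the work of Cho, Lemke Oliver and Zaman [CLZ]. They find small primes of a given cycle type without studying zeros, by comparing the coefficient sums of two $L$-functions.

### What is new

The contribution is a short proof of the required estimate for primes. Call a prime $p$ a **non-norm** if no ideal of $\mathcal O_K$ has norm $p$. For $n=2$ these are the inert primes.

**Theorem 2.** *Let $x>0$, and let $g$ be a positive integer divisible by every non-norm prime $p\le x$. Then (a) and (b) hold with $x$ in place of $k$.*

The idea is as follows. A Dirichlet series that detects non-norm primes has poles at zeros of zeta functions, and the usual proofs must control where those zeros lie. We cancel these poles instead, by making $\zeta_N$ a factor of the test function. This is Chebyshev's device $(-\zeta'/\zeta)\cdot\zeta=-\zeta'$.

The cost is the size of $\zeta_N$ on the critical line relative to its residue. We bound this by the positivity in Hecke's integral formula, as in the classical proof of the Brauer–Siegel theorem. For $n=2$, the bound is exactly strong enough unless $\zeta_K$ has a real zero near $1$. If it does, we leave that one pole uncancelled, and its residue has the favourable sign.

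From now on, implied constants are effective and depend only on $n$ unless indicated otherwise. Put $m=[N:\mathbb Q]\le n!$.

## 2. Theorem 2 implies Theorem 1

This step is the congruence argument of [EF].

Every nonzero value of $F$ is, up to sign, the norm of an integral ideal. For a norm form, the ideal is $(\sum x_i\omega_i)\mathfrak m^{-1}$. For a binary form, write
$$F=ax_1^2+bx_1x_2+cx_2^2=a(x_1-\omega x_2)(x_1-\omega'x_2).$$
The ideal $a(1,\omega)(1,\omega')=(a,a\omega,a\omega',c)$ is integral and contains $a,b,c$, so it equals $\mathcal O_K$. Hence $\operatorname{Nm}(1,\omega)=1/|a|$, and $\pm F$ is the norm form of the basis $1,-\omega$.

It follows that if a non-norm prime $p$ divides a value of $F$, then so does $p^2$.

Suppose that a non-norm prime $p\le k/2$ does not divide $g$. Then $p$ divides one of the first $p$ terms, say $t$, and $t+pg$ is also a term. Both are divisible by $p^2$, so $p\mid g$, a contradiction. Thus Theorem 2 applies with $x=k/2$. ∎

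## 3. Classical facts about zeta functions

Let $E$ be a number field with $r_1$ real places, $r_2$ complex places and absolute discriminant $D_E$. Put
$$Z_E(s)=D_E^{s/2}\gamma_E(s)\zeta_E(s),\qquad \gamma_E(s)=\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}.$$
We use basic algebraic number theory, Stirling's formula, Chebyshev's bound $\sum_{p\le y}\log p\ll y$, and two textbook theorems.

**Hecke's formula** [La, Ch. XIII]. There are a number $\lambda_E>0$ and a rapidly decreasing function $\theta_E\ge0$ such that
$$Z_E(s)=\frac{\lambda_E}{s(s-1)}+\int_1^\infty(v^s+v^{1-s})\,\theta_E(v)\,\frac{dv}v.\tag{1}$$
Also $Z_E(s)=Z_E(1-s)$, and $(s-1)\zeta_E(s)$ is entire of order at most $1$.

**Cyclic factorisation** [Ne, Ch. VII, §§8, 10]. If $N/E$ is cyclic, then $\zeta_N/\zeta_E$ is a product of nontrivial Hecke $L$-functions, and so is entire of order at most $1$. For $n=2$ this is just $\zeta_K(s)=\zeta(s)L(s,\chi)$, where $\chi$ is the quadratic character of $K$.

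Write $Z=Z_N$ and $\lambda=\lambda_N$, and put
$$\kappa=\operatorname*{Res}_{s=1}\zeta_N(s),\qquad B=\sup_{t\in\mathbb R}|Z(\tfrac12+it)|.$$
Taking residues in (1) gives $\lambda=\gamma_N(1)\sqrt D\,\kappa\asymp\sqrt D\,\kappa$.

**Lemma 3.** *We have $\lambda\gg1$. Moreover, for every real $b\ne0,1$,*
$$B\le Z(b)+\lambda\Big(4+\frac1{b(1-b)}\Big).\tag{2}$$

*Proof.* On $\operatorname{Re}s=\frac12$ we have $|s(s-1)|\ge\frac14$ and
$$|v^s+v^{1-s}|\le2\sqrt v\le v^b+v^{1-b}.$$
So (2) follows by comparing (1) at $s$ and at $b$.

For the first claim, recall that $N$ has $\sim\kappa y$ integral ideals of norm at most $y$. For large $T$, lattice point counting gives $\gg T^m/\sqrt D$ integers $\alpha\in\mathcal O_N$ whose conjugates all lie within $T/4$ of $T$. Their norms are at most $(2T)^m$. They generate distinct ideals: if $(\alpha)=(\alpha')$, then $\alpha/\alpha'-1$ is an algebraic integer whose conjugates all have modulus at most $2/3$, so it is zero. Letting $T\to\infty$ gives $\kappa\gg D^{-1/2}$. ∎

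## 4. A series that detects non-norm primes

**Lemma 4.** *There is a series $f(s)=\sum_p\sum_{j\ge1}a(p^j)p^{-js}$, with real coefficients $a(p^j)\ll\log p$, that has the following properties.*

1. *If $p\nmid D$, then $a(p^j)\ge0$, and $a(p^j)=0$ unless $p$ is a non-norm.*
2. *The function $(s-1)^2f(s)\zeta_N(s)$ is entire of order at most $1$, and $f$ has a simple pole at $1$ with positive residue $c\gg1$.*
3. *For $s=-\frac12+it$ we have $f(s)\zeta_N(s)\ll(D\log D)(2+|t|)^{m+1}$.*

*For $n=2$ one can take*
$$f(s)=-\frac{\zeta'}{\zeta}(s)+\frac12\,\frac{\zeta_K'}{\zeta_K}(s)=\sum_{p,j}\frac{1-\chi(p)^j}{2}\,\frac{\log p}{p^{js}}.\tag{3}$$

*Proof.* We use the Möbius inversion behind Frobenius's density theorem.

The group $G=\operatorname{Gal}(N/\mathbb Q)$ acts transitively on the $n$ embeddings $K\to N$. Its elements have one fixed point on average, and the identity has $n\ge2$. So some $\sigma\in G$ has none (Jordan's argument). Let $q$ be the order of $\sigma$. For $d\mid q$, let $E_d$ be the fixed field of $\langle\sigma^d\rangle$, and put
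$$f(s)=-\sum_{d\mid q}\frac{\mu(d)}d\,\frac{\zeta_{E_d}'}{\zeta_{E_d}}(s).$$
For $n=2$ this is (3). The Euler products give $a(p^j)\ll\log p$.

*Property 1.* Let $p\nmid D$ have Frobenius element $\tau$. If $E$ is the fixed field of $U\le G$, the degrees of the primes of $E$ above $p$ are the cycle lengths of $\tau$ on $G/U$. So the coefficient of $p^{-js}$ in $-\zeta_E'/\zeta_E$ is $\log p$ times the number of fixed points of $\tau^j$ on $G/U$, namely
$$\frac{\log p}{|U|}\,\#\{\eta\in G:\eta^{-1}\tau^j\eta\in U\}.$$
Since $|\langle\sigma^d\rangle|=q/d$, Möbius inversion gives
$$a(p^j)=\frac{\log p}q\,\#\{\eta\in G:\eta^{-1}\tau^j\eta\text{ generates }\langle\sigma\rangle\}\ge0.$$
If this is nonzero, then $\tau^j$ fixes no embedding of $K$. Then neither does $\tau$, so $p$ is a non-norm.

*Property 2.* The function $f\zeta_N$ is a linear combination of the functions $\zeta_{E_d}'\cdot(\zeta_N/\zeta_{E_d})$, and each $N/E_d$ is cyclic. This gives the first claim. The residue is $c=\sum_{d\mid q}\mu(d)/d=\varphi(q)/q\ge1/m$.

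*Property 3.* For $E\subseteq N$ we have $D_E\le D$ and
$$\zeta_E(s)=D_E^{1/2-s}\,\frac{\gamma_E(1-s)}{\gamma_E(s)}\,\zeta_E(1-s).$$
Take $s=-\frac12+it$. Stirling's formula and the Euler product at $1-s$ give $\zeta_N(s)\ll D(2+|t|)^m$. After logarithmic differentiation they also give $(\zeta_E'/\zeta_E)(s)\ll\log D+\log(2+|t|)$. ∎

## 5. The contour integral

**Proposition 5.** *Let $x$ and $g$ be as in Theorem 2. Suppose either that $\beta=-1$, or that $n=2$ and $\beta$ is the largest zero of $\zeta_K$ in $[\frac34,1)$. Then*
$$x\ll\Big(\frac{(1-\beta)B}{\lambda}\Big)^2\sqrt D\,\log(gD)+D\log D.$$

*Proof.* Define
$$Q(s)=\frac{(s-1)(2-s)}{s-\beta},\qquad H(s)=\zeta_N(s)Q(s)e^{s^2},\qquad h(y)=\frac1{2\pi i}\int_{(2)}H(s)y^s\,ds,$$
where $(2)$ denotes the line $\operatorname{Re}s=2$. For either choice of $\beta$, the function $H$ is holomorphic in $\operatorname{Re}s>-1$. By Lemma 3,
$$H(1)=\frac{e\kappa}{1-\beta}\asymp\frac{\lambda}{(1-\beta)\sqrt D}\gg D^{-1/2}.\tag{4}$$
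The factor $e^{s^2}$ justifies all the contour shifts below. Indeed, it decays like $e^{-t^2}$ in vertical strips, and the other factors have order at most $1$.

**Step 1: two properties of $h$.** The real-valued function $h$ satisfies
$$|h(y)|\ll BD^{-1/4}\sqrt y\quad(y>0),\qquad\qquad h(y)\le0\quad(0<y\le e^{-8}).\tag{5}$$

For the first bound, move the contour to $s=\frac12+it$. There $|s-\beta|\ge\frac14$, and Stirling's formula gives $\zeta_N(s)\ll BD^{-1/4}e^{m|t|}$.

The second bound is the reason for the factor $2-s$. Expanding $\zeta_N$ as a sum over integral ideals gives
$$h(y)=\sum_{\mathfrak a}w(\operatorname{Nm}\mathfrak a/y),\qquad w(v)=\frac1{2\pi i}\int_{(2)}Q(s)e^{s^2}v^{-s}\,ds.$$
So it suffices to show that $w(e^{2u})\le0$ for $u\ge4$. Moving the contour to $\operatorname{Re}s=u$ gives
$$w(e^{2u})=\frac{e^{-u^2}}{2\pi}\int_{-\infty}^\infty\operatorname{Re}Q(u+it)\,e^{-t^2}\,dt.$$
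The integrand is nonpositive, because $-1\le\beta<1$ and
$$Q(s)=3-\beta-s-\frac{(1-\beta)(2-\beta)}{s-\beta}.$$
This proves (5).

Now put $X=e^{-8}x$ and consider
$$S=\frac1{2\pi i}\int_{(2)}f(s)H(s)X^s\,ds=\sum_{p,j}a(p^j)\,h(X/p^j).$$

**Step 2: an upper bound for $S$.** Suppose that $p\nmid gD$. If $p\le x$, then $p$ is a norm by the hypothesis on $g$, so $a(p^j)=0$. If $p>x$, then $a(p^j)\ge0$ and $h(X/p^j)\le0$. Thus only primes dividing $gD$ can contribute positively, and (5) gives
$$S\le\sum_{p\mid gD}\sum_{j\ge1}\big|a(p^j)h(X/p^j)\big|\ll BD^{-1/4}\sqrt X\sum_{p\mid gD}\frac{\log p}{\sqrt p}.$$
Put $T=\log(gD)$. In the last sum, the primes $p\le T$ contribute $O(\sqrt T)$ by Chebyshev's bound. The others contribute at most $T^{-1/2}\sum_{p\mid gD}\log p\le\sqrt T$. Hence
$$S\le O\big(BD^{-1/4}\sqrt{XT}\big).\tag{6}$$

**Step 3: a lower bound for $S$.** Move the contour to $\operatorname{Re}s=-\frac12$. By property 3 of Lemma 4, the new integral is $O(X^{-1/2}D\log D)$. By property 2, the only possible poles of $fH=(f\zeta_N)Qe^{s^2}$ are $1$ and $\beta$. The residue of the integrand at $1$ is $cH(1)X$.

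If $\beta=-1$, no other pole is crossed. Otherwise $n=2$, and $\beta$ is a zero of $\zeta_K$, of multiplicity $\nu$ say. We have $\zeta(\beta)\ne0$, since
$$(1-2^{1-\beta})\zeta(\beta)=1-2^{-\beta}+3^{-\beta}-\cdots>0.$$
By (3), the residue at $\beta$ is therefore $\frac\nu2H(\beta)X^\beta$. The real function $H$ is positive at $1$ and has no zero in $(\beta,1]$, by the choice of $\beta$. So $H(\beta)\ge0$, and this residue is nonnegative.

In both cases,
$$S\ge cH(1)X-O(X^{-1/2}D\log D).\tag{7}$$

**Step 4: comparison.** By (6) and (7),
$$H(1)X\ll BD^{-1/4}\sqrt{XT}+X^{-1/2}D\log D.$$
Considering whichever term on the right is larger, we obtain
$$X\ll\frac{B^2T}{\sqrt D\,H(1)^2}+\Big(\frac{D\log D}{H(1)}\Big)^{2/3}.$$
Inserting (4) proves the proposition. ∎

## 6. Proof of Theorem 2

**(a)** Let $n=2$. If $\zeta_K$ has a zero in $[\frac34,1)$, let $\beta$ be the largest one. Then $Z(\beta)=0$, and (2) with $b=\beta$ gives $B\ll\lambda/(1-\beta)$.

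If there is no such zero, take $\beta=-1$. Since $Z(s)\to-\infty$ as $s\to1^-$, we have $Z(\frac34)<0$. So (2) with $b=\frac34$ gives $B\ll\lambda$.

In both cases $(1-\beta)B/\lambda\ll1$, and Proposition 5 gives
$$x\ll\sqrt D\log(gD)+D\log D\ll\sqrt D\log g+D\log D.$$

**(b)** Take $\beta=-1$ and $b=1+\varepsilon$, where we may assume $0<\varepsilon\le\frac15$. Then $4+1/(b(1-b))<0$, so (2) gives
$$B\le Z(b)\le D^{b/2}\gamma_N(b)\zeta(b)^m\ll_{n,\varepsilon}D^{(1+\varepsilon)/2}.$$
Since $\lambda\gg1$, Proposition 5 gives
$$x\ll_{n,\varepsilon}D^{3/2+\varepsilon}\log(gD)\ll_{n,\varepsilon}D^{3/2+2\varepsilon}\log2g.$$
Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof of Theorem 2, and hence of Theorem 1. ∎
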